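\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathsf e}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\bsigma}{\boldsymbol\sigma}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
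\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics for non-Gibbsian diffusion processes]{Sharp spectral asymptotics for non-Gibbsian metastable diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponentially small eigenvalues of $L=-h\Delta+U_h\cdot\nabla$ on $\R^d$ as $h\to0$, when $U_h=U_0+h\nu$ has a Morse Lyapunov function $V$ with any number of local minima. Nothing is assumed about the invariant measure. When $(U_0-\nabla V)\cdot\nabla V=0$, we find an asymptotic equivalent of every small eigenvalue, with no genericity hypothesis. The prefactors are bounded above and below. In the absence of saddle connections they converge and contain the correction predicted by Bouchet and Reygner; otherwise they may oscillate periodically in $\log h$. We then drop the orthogonality relation, and prove an Eyring--Kramers law for the drifts whose optimal transition paths each go through a single saddle point. This includes every drift with two sinks and one saddle.
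\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 60J60, 35P15, 35Q84, 60F10.\\
\textbf{Keywords:} Non-Gibbsian diffusions, metastability, small eigenvalues, Eyring--Kramers law, quasi-potential.

\tableofcontents

\section{Introduction}

\subsection{Setting and motivation}

Let $U_0$ and $\nu$ be smooth vector fields on $\R^d$, $d\ge2$. We are concerned with the limit $h\to0$ of the diffusion
\begin{equation}\label{sde}
dX_t=-U_h(X_t)\,dt+\sqrt{2h}\,dB_t,\qquad U_h=U_0+h\nu .
\end{equation}
Its law is described by the operator $L=-h\Delta+U_h\cdot\nabla$ and by its formal adjoint $L^\dagger$. Each stable zero of the drift traps the process for a very long time and creates a very small eigenvalue of $L$.

For gradient drifts, sharp asymptotics of these eigenvalues were found in \cite{BGK,HKN}, and in \cite{Mi} for arbitrary Morse potentials. Le Peutrec and Michel \cite[Theorem~1.9]{LM} proved them for non-reversible processes under three hypotheses. The first one is a transverse decomposition
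\begin{equation}\label{T}\tag{T}
U_0=\nabla V+b,\qquad b\cdot\nabla V=0,
\end{equation}
with $V$ a confining Morse function. The second one is the invariance of the Gibbs measure $e^{-V/h}dx$. Given \eqref{T}, it means that $\dive\nu$ and
\begin{equation}\label{F}
F:=\nu\cdot\nabla V-\dive b
\end{equation}
vanish identically. The third one is the generic condition (Gen) on the barriers of $V$, recalled below. Bony, Le Peutrec and Michel \cite{BLM} later obtained complete expansions, allowed hypoelliptic operators and dealt with potentials violating (Gen), always for a Gibbs measure. Transition times in the Gibbsian case are computed in \cite{LS}.

The removal of the Gibbs hypothesis is raised as a problem in \cite{LM}. In that case the Freidlin--Wentzell theory \cite[Chapter~6]{FW} only gives the exponential orders. For two wells, Bouchet and Reygner \cite{BR} predicted an additional prefactor, obtained by integrating $F$ along the optimal path. The exit through a non-characteristic boundary is treated in \cite{LMN}. Very recently, Nectoux \cite{Ne} proved the Bouchet--Reygner formula for the mean transition time, with an error $o(1)$, when \eqref{T} holds and $V$ has exactly three critical points.

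In this paper we remove the second and third hypotheses altogether, for any number of wells and for all the small eigenvalues. We also remove \eqref{T}, under a condition on the optimal paths which is automatic when there are three critical points.

\subsection{Preliminary analysis}

The following hypothesis is in force throughout.

\begin{assumption}\label{A}
There are a smooth Morse function $V\ge0$ and $c_0,C>0$ such that
\[
U_0\cdot\nabla V\ge c_0|\nabla V|^2\quad\text{and}\quad|\nu|\le C(1+|\nabla V|)\quad\text{on }\R^d,
\]
and such that $|\nabla V|\ge1/C$ and $|\Hess V|\le C|\nabla V|^2$ outside a compact set.
\end{assumption}

It follows from the hypotheses of \cite{LM}, after adding a constant to $V$. It implies that $V$ grows at least linearly at infinity (see \cite[Section~1.2]{LM}) and that the set $\UU$ of its critical points is finite. We write $\UU^{(0)}$ for the set of local minima and assume that their number $n_0$ is at least $2$. A \emph{saddle point} is a critical point of index one.

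At $\uu\in\UU$, let $H$ be the Hessian of $V$, let $A$ be the Jacobian matrix of $U_0$, and set $D_\uu=|\det H|^{1/2}$. Assumption~\ref{A} forces $U_0(\uu)=0$ and $HA+A^TH>0$. By the inertia theorem, $A$ has no imaginary eigenvalue, and the number of its eigenvalues with negative real part is the index of $\uu$. At a saddle point $\s$, we denote this eigenvalue by $\mu=\mu(\s)<0$, and by $\xi$ a unit vector with $A^T\xi=\mu\xi$. The \emph{branches} of $\s$ are the two halves of its unstable manifold for $\dot x=-U_0(x)$.

As there is no reference measure, we let $L$ act, with its maximal domain, on the Banach space $\mathcal B$ of continuous functions $u$ such that $e^{-V}u\to0$ at infinity. The letters $c,C$ denote positive constants independent of $h$, and $h$ is always small enough.

\begin{theorem}\label{th.count}
There is $\epsilon_0>0$ such that the spectrum of $L$ in $\{\Re z<\epsilon_0\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity. One of them is $0$. The others, $\lambda_1,\dots,\lambda_{n_0-1}$, are non-zero and $O(e^{-c/h})$.
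\end{theorem}

We call the $\lambda_j$ the \emph{small eigenvalues}, and denote by $e_k$ their $k$-th elementary symmetric function. Since $\mathcal B\subset L^2(e^{-V/h}dx)$ and the counts agree, they are those of \cite{LM} whenever that paper applies.

\subsection{Wells, forests and optimal paths}

Let $\Theta(x,y)$ be the infimum of $\max_\gamma V$ over the paths $\gamma$ from $x$ to $y$. A saddle point $\s$ is \emph{separating} if it lies on the boundary of two different components of $\{V<V(\s)\}$. For a component $E$ of $\{V<\sigma\}$, let $\jj(E)$ be the set of separating saddle points in $\partial E$.

Order $\UU^{(0)}$ by increasing value of $V$, breaking ties arbitrarily, and let $\underline\m$ be the first element. For $\m\ne\underline\m$, put
\[
\bsigma(\m)=\min_{\m'\text{ before }\m}\Theta(\m,\m'),\qquad S(\m)=\bsigma(\m)-V(\m).
\]
Let $E(\m)$ be the component of $\{V<\bsigma(\m)\}$ containing $\m$, and let $\jj(\m)=\jj(E(\m))$. We set $\bsigma(\underline\m)=S(\underline\m)=+\infty$ and $E(\underline\m)=\R^d$. This is the labelling of \cite[Section~1.3]{LM}, and Assumption~4 there reads:
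\begin{itemize}
\item[(Gen)] each $\m$ is the only global minimum of $V|_{E(\m)}$, and the sets $\jj(\m)$, $\m\neq\underline\m$, are pairwise disjoint.
\end{itemize}

A \emph{forest} is a set of oriented edges $(\m,\m')$ between local minima, with no cycle and with at most one edge out of each vertex. Its \emph{roots} are the vertices with no outgoing edge, and it is a \emph{tree} if it has one root. Given rates $r(\m,\m')\ge0$, let $Q[r]$ be the matrix with off-diagonal entries $-r(\m,\m')$ and zero row sums. By the matrix-forest theorem, recalled in \eqref{mft},
\[
\det(Q[r]-\lambda)=\sum_{k=0}^{n_0-1}Z_k[r](-\lambda)^{n_0-k},\qquad
Z_k[r]=\sum_{\substack{\text{forests }\mathfrak f\\ \text{with $k$ edges}}}\ \prod_{(\m,\m')\in\mathfrak f}r(\m,\m').
\]
We say that the small eigenvalues are \emph{governed by} the $h$-dependent rates $r$ if they can be paired with the non-zero eigenvalues of $Q[r]$ in such a way that all the ratios tend to $1$.

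The action of a path and the quasi-potential are
\[
I(\gamma)=\frac14\int|\dot\gamma+U_0(\gamma)|^2dt,\qquad \VV(x,y)=\inf\{I(\gamma):\ \gamma\text{ goes from $x$ to $y$}\},
\]
the duration being free. Let $\WW_k$ be the minimum of $\sum_{\mathfrak f}\VV(\m,\m')$ over the forests $\mathfrak f$ with $k$ edges. A forest which attains it is called \emph{minimal}.

\begin{definition}\label{def.unbroken}
A pair $(\m,\m')$ of distinct local minima is \emph{relevant} if it is an edge of a minimal forest. It is \emph{unbroken} if every $\uu\in\UU\setminus\{\m,\m'\}$ such that
\[
\VV(\m,\uu)+\VV(\uu,\m')=\VV(\m,\m')
\]
is a saddle point whose two branches converge to local minima, exactly one of which is $\m'$.
\end{definition}

Given a pair $(\m,\m')$, we write $W=\VV(\m,\cdot)$ and $\phi=\VV(\cdot,\m')$. By \cite{DD}, $W$ is smooth near $\m$, where it satisfies $|\nabla W|^2=U_0\cdot\nabla W$, and $\Hess W(\m)>0$. For a small fixed $\eta>0$, set
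\[
\Sigma=\{W=\eta\},\qquad\Gamma=\{x\in\Sigma:\ W(x)+\phi(x)=\VV(\m,\m')\}.
\]
Thus $\Sigma$ is a small sphere around $\m$, and $\Gamma$ is the non-empty compact set where the optimal paths cross it. For $x\in\Sigma$, let $\gamma_x^-$ be the orbit of $Y_-=2\nabla W-U_0$ through $x$. It tends to $\m$ as $t\to-\infty$.

\begin{lemma}\label{le.smooth}
Let $(\m,\m')$ be unbroken. For $x$ near $\Gamma$, the orbit $\gamma_x^+$ of $Y_+=-2\nabla\phi-U_0$ starting at $x$ stays in an open set where $\phi$ is smooth and positive, and converges exponentially fast to a saddle point.
\end{lemma}

We may therefore define, for $x$ near $\Gamma$,
\[
\mathcal A(x)=\exp\Big(-\int_{-\infty}^0F_-(\gamma_x^-(t))\,dt-\int_0^{\infty}F_+(\gamma_x^+(t))\,dt\Big),
\]
where
\[
F_-=\Delta W-\dive U_0+\nu\cdot\nabla W,\qquad F_+=\Delta\phi-\frac{|\nabla\phi|^2}{2\phi}-\nu\cdot\nabla\phi .
\]
We shall see that both integrals converge. With $\Sigma'$ a small neighbourhood of $\Gamma$ in $\Sigma$, $n$ the outer normal and $dx'$ the surface measure, we put
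\begin{equation}\label{Ih}
\mathcal I_h(\m,\m')=\frac{\sqrt{\det\Hess W(\m)}}{2\pi\,(2\pi h)^{(d-1)/2}}\int_{\Sigma'}\frac{|\partial_n\phi|}{\sqrt{2\phi}}\ \mathcal A\ e^{-(W+\phi)/h}\,dx'.
\end{equation}
An unbroken pair is \emph{non-degenerate} if every point of $\Gamma$ is a non-degenerate minimum of $\phi|_\Sigma$.

\subsection{Main results and comments}

Assume first \eqref{T}. Let $\hat X$ be the process \eqref{sde} with $(b,\nu)$ replaced by $(-b,-\nu)$; objects attached to it carry a hat. Fix $\Lambda>\max_\UU V+1$, and let $\tau$ and $\hat\tau$ be the exit times of $X$ and $\hat X$ from
\[
\mathcal O=\{V<\Lambda\}\setminus\bigcup_{\m\in\UU^{(0)}}\bar B(\m,h^{1/3}).
\]
For a separating saddle point $\s$, set
\begin{align*}
p_h(\s,\m')&=2\,\PP_\s\big(|X_\tau-\m'|=h^{1/3}\big),\\
a_h(\m,\s)&=2\,\E_\s\Big[e^{-\int_0^{\hat\tau}F(\hat X_t)dt}\,;\ |\hat X_{\hat\tau}-\m|=h^{1/3}\Big].
\end{align*}
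We shall see that these numbers are bounded. For $\m\ne\m'$, with $E$ the component of $\{V<\Theta(\m,\m')\}$ containing $\m$, set
\begin{equation}\label{zeta}
\zeta_h(\m,\m')=\frac{D_\m}{2\pi}\sum_{\s\in\jj(E)}\frac{|\mu(\s)|}{D_\s}\,a_h(\m,\s)\,p_h(\s,\m').
\end{equation}

\begin{theorem}\label{th.T}
Suppose that Assumption~\ref{A} and \eqref{T} hold.

\smallskip\noindent
{\rm i)} The small eigenvalues are governed by the rates $\zeta_h(\m,\m')\,e^{-(\Theta(\m,\m')-V(\m))/h}$. They can be labelled by the local minima $\m\ne\underline\m$ so that
\[
c\,e^{-S(\m)/h}\le|\lambda(\m,h)|\le C\,e^{-S(\m)/h}.
\]

\smallskip\noindent
{\rm ii)} If {\rm(Gen)} holds, then
\begin{equation}\label{EK}
\lambda(\m,h)=\frac{D_\m}{2\pi}\Big(\sum_{\s\in\jj(\m)}\frac{|\mu(\s)|}{D_\s}\,C_h(\m,\s)\Big)e^{-S(\m)/h}\,(1+o(1)),
\end{equation}
where
\[
C_h(\m,\s)=\sum_{\m_1\in E(\m)\cap\UU^{(0)}}\frac{D_{\m_1}T_h(\m,\m_1)}{D_\m T_h(\m,\m)}\,a_h(\m_1,\s).
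\]
Here $T_h(\m,\m_1)$ is the sum of $\prod\zeta_h$ over those trees on $E(\m)\cap\UU^{(0)}$ with root $\m_1$ which minimize $\sum\Theta$, the product and the sum running over the edges.

\smallskip\noindent
{\rm iii)} Suppose, with or without {\rm(Gen)}, that the branches of the separating saddle points converge to local minima for both flows $\dot x=-\nabla V\mp b$. Then $p_h(\s,\m')$ tends to $1$ if a branch of $\s$ for $-\nabla V-b$ ends at $\m'$, and to $0$ otherwise. Moreover,
\[
a_h(\m,\s)\longrightarrow\exp\Big(-\int_\R F(\hat\gamma(t))\,dt\Big)
\]
if a branch $\hat\gamma$ of $\s$ for $-\nabla V+b$ ends at $\m$, and $a_h(\m,\s)\to0$ otherwise. Finally, all the relevant pairs are unbroken and non-degenerate, so the complete expansions of Theorem~\ref{th.G} hold. The numbers $\WW_k-\WW_{k-1}$ are the finite $S(\m)$ in non-decreasing order.
\end{theorem}

When $F=0$, one has $C_h\to1$ (see the end of the appendix), and \eqref{EK} is the formula of \cite{LM}. When $E(\m)$ contains one local minimum, $C_h=a_h$, whose limit in iii) is the factor of \cite{BR}. In general, $C_h$ also involves the optimal paths between the minima inside $E(\m)$.

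One might expect the prefactor in \eqref{EK} to converge in all cases, as it does for a Gibbs measure. This is false.

\begin{theorem}\label{th.osc}
There is a drift on $\R^3$ satisfying Assumption~\ref{A}, \eqref{T} and {\rm(Gen)}, with $\nu=0$ and $n_0=2$, such that
\[
\lambda(\m,h)=\big(\mathsf z(\log h)+o(1)\big)\,e^{-S(\m)/h}
\]
for a continuous, positive, periodic and non-constant function $\mathsf z$.
\end{theorem}

We now give up \eqref{T}.

\begin{theorem}\label{th.G}
Suppose that Assumption~\ref{A} holds and that the relevant pairs are unbroken. Let $r=\mathcal I_h$ on these pairs and $r=0$ on the others. Then $e_k=Z_k[r](1+O(h))$ for $1\le k\le n_0-1$, and the small eigenvalues are governed by $r$.

If the relevant pairs are also non-degenerate, there are complete expansions
\[
e_k\sim e^{-\WW_k/h}\sum_{j\ge0}\beta_{k,j}h^j,\qquad\beta_{k,0}=\sum_{\substack{\mathfrak f\text{ minimal}\\ \text{with $k$ edges}}}\ \prod_{(\m,\m')\in\mathfrak f}\zeta(\m,\m')>0,
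\]
with
\begin{equation}\label{zetaG}
\zeta(\m,\m')=\frac{\sqrt{\det\Hess W(\m)}}{2\pi}\sum_{x\in\Gamma}\frac{|\nabla W(x)|\,\mathcal A(x)}{\sqrt{2\phi(x)\,\det\Hess(\phi|_\Sigma)(x)}}.
\end{equation}
If in addition $\WW_k-\WW_{k-1}$ is strictly increasing in $k$, the small eigenvalues are real and simple, and each of them has a complete expansion
\[
\lambda_k\sim e^{-(\WW_k-\WW_{k-1})/h}\Big(\frac{\beta_{k,0}}{\beta_{k-1,0}}+\sum_{j\ge1}\lambda_{k,j}h^j\Big),\qquad\beta_{0,0}=1.
\]
\end{theorem}

\begin{corollary}\label{co.two}
Suppose that Assumption~\ref{A} holds and that $\UU$ consists of two local minima $\m,\m'$ and one other point. Then both pairs are unbroken, and
\[
\lambda_1=\big(\mathcal I_h(\m,\m')+\mathcal I_h(\m',\m)\big)(1+O(h)).
\]
The hitting time $\tau'$ of a small fixed ball centred at $\m'$ satisfies
\[
\E_x\tau'=\mathcal I_h(\m,\m')^{-1}(1+O(h)),
\]
uniformly on compact subsets of the basin of attraction of $\m$. If $(\m,\m')$ is non-degenerate, which is the case under \eqref{T}, then $e^{-\VV(\m,\m')/h}\,\E_x\tau'$ has a complete expansion in powers of $h$.
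\end{corollary}

Together with Theorem~\ref{th.T}, the corollary contains \cite[Theorem~1.1]{Ne}. It improves the error term there and does not need \eqref{T}. We make no assumption on the regularity of $W$ near the saddle point, where it is expected to be singular in general \cite{BR,MS97}. Formula \eqref{Ih} also remains valid when the optimal paths bifurcate or form a continuum, so it covers the focusing phenomenon studied formally in \cite{MS96}. Other formal expressions of the prefactor can be found in \cite{MS97,BR2}.

One case is left open: drifts which violate \eqref{T} and have a relevant pair that is not unbroken. For these we only prove Theorem~\ref{th.count} and the reduction of Proposition~\ref{pr.red}. Anomalous powers of $h$ are predicted in such situations \cite{MS92}. Theorem~\ref{th.osc} shows that the expansions of Theorem~\ref{th.G} can fail for such pairs even under \eqref{T}.

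Let us describe the method and its sources. We split the resolvent of $L$ in the manner of Nummelin \cite{Nu}. This reduces the spectral problem exactly to a determinant of size $n_0$, whose entries are known with small \emph{relative} errors. Expanding it over forests, as Wentzell did at the logarithmic scale \cite[Chapter~6]{FW}, we lose nothing through cancellations. See \cite{Be} for another reduction to a finite chain. Each rate is exactly the flux of a current of the kind used in transition path theory \cite{EV}. Near a saddle point we use the Gaussian profiles of \cite{LM,BLM}, as barriers rather than as quasimodes. We propagate them along optimal paths by a change of drift, in the spirit of \cite{FS}. In Theorem~\ref{th.T}, the flux is computed from a blow-up at scale $\sqrt h$ and a Liouville theorem, as is done in \cite{Ne} for two wells. Oscillations in $\log h$ are known for the escape through an unstable cycle \cite{MS96b}; in Theorem~\ref{th.osc} they come from a heteroclinic connection, a setting studied in \cite{Ba}.

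\section{General spectral estimates}

\subsection{Barrier functions}

Assumption~\ref{A} gives $LV\ge\frac{c_0}2|\nabla V|^2-Ch$. In particular $X$ does not explode.

\begin{lemma}\label{le.theta}
Let $\Lambda>\max_\UU V+1$. There are $R>0$ and smooth functions $\vartheta=\vartheta_h\ge0$ with the following properties, where $B_\m=B(\m,R\sqrt h)$ and $B_*=\bigcup_\m B_\m$. One has $\vartheta+|\nabla\vartheta|\le C$ and $\vartheta(\m)\le C\sqrt h$. Outside any fixed neighbourhood of $\UU^{(0)}$, $\vartheta$ is bounded below by a positive constant. Finally,
\[
L\vartheta\ge-C\sqrt h\ \text{ on }\R^d,\qquad L\vartheta\ge c\big(\sqrt h+\dist(x,\UU)\big)\ \text{ on }\{V\le\Lambda\}\setminus B_* .
\]
\end{lemma}

\begin{proof}
Near $\uu\in\UU$, write $x-\uu=z_++z_-$ along the spectral subspaces of $A$ corresponding to $\{\pm\Re z>0\}$. Choose positive definite quadratic forms $Q_\pm$ on them with $\pm Az_\pm\cdot\nabla Q_\pm\ge cQ_\pm$, and put $g_\pm=(h+Q_\pm(z_\pm))^{1/2}$. Then $|\nabla g_\pm|\le C$ and $0\le h\Delta g_\pm\le C\sqrt h$, so
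\[
Lg_+\ge cg_+-C\sqrt h-C|x-\uu|^2 .
\]
If $\uu$ is not a minimum, we also have $\Delta g_-\ge ch/g_-^3$. As $Q_-/g_-+h^2/g_-^3\ge g_-/4$, this gives
\[
-Lg_-\ge cg_--C|x-\uu|^2 .
\]
Let $g_\uu=g_+$ if $\uu$ is a minimum, and $g_\uu=g_+-M_1g_-$ otherwise. For $M_1$ and $R$ large, $Lg_\uu\ge c(\sqrt h+|x-\uu|)$ in a small fixed ball around $\uu$, except on $B_*$, where $Lg_\uu\ge-C\sqrt h$.

Near each minimum $\m$, compose $V$ with a function of positive derivative so as to bring its value at $\m$ down to $0$. Above the level $\Lambda$, compose it with a non-decreasing function that is eventually constant. The resulting function $\tilde V$ vanishes only on $\UU^{(0)}$. It satisfies $L\tilde V\ge-Ch$ everywhere, and $L\tilde V\ge c|\nabla V|^2-Ch$ on $\{V\le\Lambda\}$. We take $\vartheta=M\tilde V+\sum_\uu\theta_\uu g_\uu$, where $\theta_\uu$ is a cut-off supported in the above ball and equal to $1$ near $\uu$. For $M$ large, $M\tilde V$ and $ML\tilde V$ absorb the negative values of $\theta_\uu g_\uu$ and the bounded errors created by the cut-offs.
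\end{proof}

For a small fixed $\kappa>0$ and $1\le a\le\kappa^2/h$, put $\Psi_a=\exp(\kappa h^{-1/2}\vartheta+aV)$ and $\Psi=\Psi_1$. Since $Le^f=(Lf-h|\nabla f|^2)e^f$, we have
\[
L\Psi_a/\Psi_a\ge\kappa h^{-1/2}L\vartheta-C\kappa^2+\tfrac{c_0}4|\nabla V|^2 .
\]
Hence, for $\kappa$ small, there is $\epsilon\in(0,\frac14)$ such that
\begin{equation}\label{Psi}
L\Psi_a\ge2\epsilon\Psi_a\ \text{ outside }B_*,\qquad L\Psi_a\ge-\tfrac12\Psi_a\ \text{ on }\R^d .
\end{equation}
Note that $\Psi\ge1$, that $\Psi\le C$ on $B_*$, and that $\Psi$ is comparable to $e^V$ for fixed $h$. By \eqref{Psi} with $a=\kappa^2/h$, for each $\delta>0$ and locally uniformly in $x$,
\begin{equation}\label{climb}
\PP_x\big(X\text{ reaches }\{V\ge V(x)+\delta\}\text{ before }B_*\big)=O(e^{-c/h}).
\end{equation}

\subsection{Splitting of the resolvent}

Let $Pf(x)=\int_0^\infty e^{-t}\,\E_xf(X_t)\,dt$. By \eqref{Psi} and the maximum principle, $P$ is bounded on $\mathcal B$ and equals $(1+L)^{-1}$. Moreover $P1=1$ and $P\Psi\le2\Psi$.

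Fix smooth probability densities $\varpi_\m=O(h^{-d/2})$ supported in $B_\m$, and write $\varpi_\m(f)=\int f\varpi_\m$. In the variable $y=(x-\m)/\sqrt h$, the operator $L$ converges locally to $-\Delta+Ay\cdot\nabla$. Bounding the kernel of $P$ from below by the Dirichlet Green function of $1+L$ in $\{|y|<3R\}$, we find $\delta\in(0,1)$ independent of $h$ such that
\[
N:=P-\sum_\m\chi_\m\otimes\varpi_\m
\]
has a non-negative kernel. Here $\chi_\m$ is smooth, $0\le\chi_\m\le\delta$, $\chi_\m=\delta$ on $B_\m$, and $\chi_\m$ is supported in $B(\m,2R\sqrt h)$.

Let $C_1=\frac2\delta\sup_{B_*}\Psi$. Let $w=\frac12\Psi+C_1$ on $B_*$ and $w=(1+2\epsilon)\Psi+C_1$ elsewhere. By \eqref{Psi}, $P(w-C_1)\le\Psi$. Therefore
\[
Nw\le\Psi+C_1\Big(1-\sum_\m\chi_\m\Big)\le(1-\epsilon_1)w
\]
for some $\epsilon_1>0$ independent of $h$, as one checks separately on $B_*$ and on its complement. It follows that
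\begin{equation}\label{Nk}
N^k\Psi\le C(1-\epsilon_1)^k\Psi,\qquad k\ge0 .
\end{equation}
We can thus define
\begin{gather*}
q_{\m'}=P(1-N)^{-1}\chi_{\m'},\qquad\rho_\m=\varpi_\m(1-N)^{-1}P,\\
K_{\m\m'}=\varpi_\m\big((1-N)^{-1}\chi_{\m'}\big),\qquad t_\m=\varpi_\m\big((1-N)^{-1}1\big).
\end{gather*}
Since $\sum\chi_{\m'}=(1-N)1$, the matrix $K$ is stochastic, and the $q_{\m'}$ are non-negative with sum $1$. The positive measure $\rho_\m$ has mass $t_\m\in[1,C]$, and $\rho_\m(\Psi)\le C$. With $M=I-K$, the identities $LP=1-P$ and $1-P=(1-N)-\sum\chi_\m\otimes\varpi_\m$ give
\begin{equation}\label{qrho}
\begin{aligned}
Lq_{\m'}&=\sum_{\m''}\chi_{\m''}M_{\m''\m'},&\qquad\varpi_{\m''}(q_{\m'})&=K_{\m''\m'}-\delta M_{\m''\m'},\\
L^\dagger\rho_\m&=\sum_{\m''}M_{\m\m''}\varpi_{\m''},&\rho_\m(\chi_{\m''})&=K_{\m\m''}-\delta M_{\m\m''}.
\end{aligned}
\end{equation}
In particular $q_{\m'}$ and $\rho_\m$ are smooth functions. The rates of the reduced chain are
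\[
r_h(\m,\m')=K_{\m\m'}/t_\m,\qquad\m\ne\m'.
\]

\begin{lemma}\label{le.flux}
Let $\Omega$ be a bounded smooth open set which contains $\m$ but not $\m'$, with no local minimum on its boundary. With $\rho=\rho_\m/t_\m$ and $q=q_{\m'}$,
\begin{equation}\label{flux}
r_h(\m,\m')=\int_{\partial\Omega}\big(h\rho\nabla q-hq\nabla\rho-\rho q\,U_h\big)\cdot n\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
The divergence of the vector field is $qL^\dagger\rho-\rho Lq$, which vanishes away from the minima. By \eqref{qrho}, its integral near $\m''$ is $t_\m^{-1}(M_{\m\m''}K_{\m''\m'}-K_{\m\m''}M_{\m''\m'})$. This equals $r_h(\m,\m')$ if $\m''=\m$, and $0$ if $\m''\notin\{\m,\m'\}$.
\end{proof}

\subsection{Exponential upper bounds}

Let $\HH(x,p)=|p|^2-U_0(x)\cdot p$. Since $\frac14|v+U_0|^2\ge p\cdot v-\HH(x,p)$, every smooth function $\psi$ and every path $\gamma$ from $x$ to $y$ satisfy
\begin{equation}\label{sub}
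I(\gamma)\ge\psi(y)-\psi(x)-\int\HH(\gamma,\nabla\psi(\gamma))\,dt .
\end{equation}
With $c_1=c_0/2$ we have $\HH(x,c_1\nabla V)\le-c_1^2|\nabla V|^2$. Hence
\begin{equation}\label{VTheta}
\VV(x,y)\ge c_1\big(\Theta(x,y)-V(x)\big),
\end{equation}
and $\VV(\m,y)>0$ for $y\ne\m$. The function $\VV$ is locally Lipschitz. Testing the triangle inequality on short segments shows that $\psi=-\VV(\cdot,y)$ is a \emph{subsolution}, meaning that $\HH(x,\nabla\psi)\le0$ almost everywhere.

\begin{lemma}\label{le.LD}
Locally uniformly in $x$,
\[
q_{\m'}+h|\nabla q_{\m'}|\le e^{-(\VV(x,\m')-o(1))/h},\qquad\rho_\m+h|\nabla\rho_\m|\le e^{-(\VV(\m,x)-o(1))/h}.
\]
Moreover $e^{-C/h}\le K_{\m\m'}\le e^{-(\VV(\m,\m')-o(1))/h}$ for $\m\ne\m'$.
\end{lemma}

\begin{proof}
Fix a point $y$, a ball $\mathcal K$ containing $\UU\cup\{y\}$ in its interior, and a small $\alpha>0$. We first regularize $\psi=-\VV(\cdot,y)$. Let $f$ be smooth, with $0\le f'\le1$ and $|f(t)-t|\le\alpha$, and constant near each of the values $\psi(\uu)$, $\uu\in\UU$. As $\HH(x,\cdot)$ is convex and vanishes at $0$, the function
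\[
\psi_1=\max\big(f(\psi),\,c_1V-C_2\big)
\]
is a subsolution. For $C_2$ large it equals $f(\psi)$ on $\mathcal K$. It is constant near each point of $\UU$, and equals $c_1V-C_2$ outside a compact set.

Mollify $\psi_1$ on a large compact set. By Jensen's inequality, we obtain a smooth $\psi_2$ with the last two properties, for which $|\psi_2-\psi_1|$ and the positive part of $\HH(x,\nabla\psi_2)$ are as small as we wish. That positive part vanishes near $\UU$ and near infinity, on sets which do not depend on the mollification. So we may arrange that $\psi_3=(1-\alpha)\psi_2+\alpha c_1V$ satisfies
\[
\HH(x,\nabla\psi_3)\le-\tfrac12\alpha c_1^2|\nabla V|^2\ \text{ on }\R^d,\qquad|\psi_3-\psi|\le C\alpha\ \text{ on }\mathcal K .
\]
Then, for small $h$,
\[
Le^{\psi_3/h}=\big(-h^{-1}\HH(x,\nabla\psi_3)+\nu\cdot\nabla\psi_3-\Delta\psi_3\big)e^{\psi_3/h}\ge-C\alpha\,e^{\psi_3/h},
\]
with $C$ independent of $\alpha$. Indeed, $\nabla\psi_3=\alpha c_1\nabla V$ near $\UU$, and the first term dominates elsewhere. Hence $Pe^{\psi_3/h}\le(1-C\alpha)^{-1}e^{\psi_3/h}$. If $u$ is the indicator function of a small enough fixed ball around $y$, this gives
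\[
P^ku\le(1-C\alpha)^{-k}e^{(\psi+C\alpha)/h}\quad\text{on }\mathcal K .
\]
Both $PN^ku$ and $N^kPu$ are bounded by $P^{k+1}u$, and also by $C(1-\epsilon_1)^k\Psi$. Use the first bound for $k\le C_3/h$ and the second one beyond, with $C_3$ large and independent of $\alpha$. We get
\[
P(1-N)^{-1}u+(1-N)^{-1}Pu\le e^{(\psi+C\alpha)/h}\quad\text{on }\mathcal K .
\]
This proves the bound on $q_{\m'}$, and the bound on $K_{\m\m'}=\varpi_\m(q_{\m'})/(1+\delta)$. It also proves the bound on the $\rho_\m$-measure of small balls. The pointwise and gradient bounds follow from \eqref{qrho} and interior elliptic estimates on balls of radius $h$. Finally, $K_{\m\m'}\ge\varpi_\m(N\chi_{\m'})=\varpi_\m(P\chi_{\m'})\ge e^{-C/h}$, by Girsanov's formula along the segment from $\m$ to $\m'$.
\end{proof}

\subsection{Spectral analysis near the origin}

\begin{proposition}\label{pr.red}
For $1\le k\le n_0-1$, one has $e_k=Z_k[r_h]\,(1+O(e^{-c/h}))$.
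\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th.count} and Proposition~\ref{pr.red}]
\textbf{Step 1: a fixed disc.} Put $K^{(k)}_{\m\m'}=\varpi_\m(N^k\chi_{\m'})$, which lies in $[0,C(1-\epsilon_1)^k]$, and
\[
K(\lambda)=\sum_{k\ge0}(1+\lambda)^{k+1}K^{(k)} .
\]
The operator $P$ is a finite rank perturbation of $N$, whose spectral radius is at most $1-\epsilon_1$. We apply the Weinstein--Aronszajn formula \cite[Section~IV.6]{Ka} at the point $(1+\lambda)^{-1}$. It shows that, in a small fixed disc around $0$, the spectrum of $L$ consists of the zeros of $\det(I-K(\lambda))$, and that their orders are the algebraic multiplicities.

We have $t_\m=\sum_{k,\m'}(k+1)K^{(k)}_{\m\m'}$, so the row sums of $I-K(\lambda)$ are $-\lambda t_\m(1+O(\lambda))$. For $\m\ne\m'$, we have $K^{(k)}_{\m\m'}\le CK_{\m\m'}^{1/2}(1-\epsilon_1)^{k/2}$, so $K_{\m\m'}(\lambda)=O(e^{-c/h})$ in a smaller fixed disc. Therefore
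\[
\mathcal D(\lambda):=\det(I-K(\lambda))\big/\textstyle\prod_\m t_\m=(-\lambda)^{n_0}(1+O(\lambda))+O(e^{-c/h}).
\]
By Rouch\'e's theorem, $\mathcal D$ has $n_0$ zeros in a fixed disc, and they are exponentially small. One of them is $0$.

\textbf{Step 2: the coefficients.} Let $|\lambda|\le h^2$. Split the series at $k=C_3/h$, with $C_3$ large, and use $K_{\m\m'}\ge e^{-C/h}$. This gives $K_{\m\m'}(\lambda)=K_{\m\m'}(1+O(|\lambda|/h))$. By \eqref{mft}, with $Z_k=Z_k[r_h]$,
\[
\mathcal D(\lambda)=\sum_{k=0}^{n_0-1}Z_k(-\lambda)^{n_0-k}(1+\varepsilon_k(\lambda)),
\]
where $\varepsilon_k$ is holomorphic and $O(|\lambda|/h)$. Removing an edge from a forest shows that $Z_{k+1}\le Ce^{-c/h}Z_k$. The quotient
\[
u(\lambda)=\mathcal D(\lambda)^{-1}\sum_{k=0}^{n_0-1}e_k(-\lambda)^{n_0-k}
\]
is holomorphic. It equals $1+O(h)$ on the circle $|\lambda|=h^2$, hence inside. Comparing Taylor coefficients and using Cauchy's estimates, we get
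\[
e_k=u(0)Z_k+\sum_{j>k}O(h^{-2(j-k)})Z_j=u(0)Z_k\,(1+O(e^{-c/h})).
\]
The case $k=0$ gives $u(0)=1+O(e^{-c/h})$. This proves the formula for $e_k$. Since $Z_{n_0-1}>0$, the eigenvalue $0$ is simple.

\textbf{Step 3: the half-plane.} Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ near $\UU^{(0)}$. By \eqref{Psi} and the Feynman--Kac formula, $L+\chi-\lambda$ is invertible for $\Re\lambda<2\epsilon$. As $\chi$ is relatively compact, the spectrum of $L$ in this half-plane consists of eigenvalues.

Take $\epsilon_0\le\epsilon$, smaller than the spectral gaps in the Poincar\'e inequalities for the invariant Gaussian measures of the operators $-\Delta+A(\m)y\cdot\nabla$. It remains to show that any family of eigenvalues $\lambda$ with $\Re\lambda<\epsilon_0$ tends to $0$.

Let $u$ be an eigenfunction with $\max|u|/\Psi=1$. We have $L|u|\le(\Re\lambda)|u|$ where $u\ne0$. By \eqref{Psi}, $\Re\lambda\ge-\frac12$ and the maximum is attained in some $\bar B_\m$. So $v_h(y)=u(\m+\sqrt hy)$ satisfies $|v_h|\le Ce^{C|y|}$ for $|y|\le h^{-1/2}$, and $\max_{|y|\le R}|v_h|\ge1$. Multiply the equation for $v_h$ by $\theta^2\bar v_h$, with $\theta$ a cut-off, and integrate. The real part bounds $\nabla v_h$ in $L^2_{\rm loc}$. If $|\lambda|\to\infty$ along a subsequence, the imaginary part then gives $v_h\to0$ in $L^2_{\rm loc}$. This convergence is locally uniform because $|v_h|$ is a subsolution, which is a contradiction.

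Thus $\lambda$ is bounded. Along subsequences, $\lambda\to\lambda_\infty$ and $v_h\to v\ne0$, where $(-\Delta+Ay\cdot\nabla)v=\lambda_\infty v$ and $v$ grows at most exponentially. Integrating against the Gaussian measure gives $\lambda_\infty\int v=0$ and $\Re\lambda_\infty\int|v|^2=\int|\nabla v|^2$. By Poincar\'e's inequality, $\lambda_\infty=0$.
\end{proof}

\section{Geometric preparation}

Fix $\m'$ and let $\phi=\VV(\cdot,\m')$. A curve $\gamma:[0,\infty)\to\R^d$ is \emph{calibrated} if
\[
\phi(\gamma(0))=I(\gamma|_{[0,t]})+\phi(\gamma(t))\quad\text{for all }t\ge0 .
\]
We recall the standard properties of these curves. By \eqref{sub} with $\psi=c_1V$, minimizing sequences for $\phi(x)$ are bounded. By lower semicontinuity of $I$, a calibrated curve therefore starts from every point $x$. It minimizes the action with free duration. So, with $p=\frac12(\dot\gamma+U_0(\gamma))$, the pair $(\gamma,p)$ is an orbit of the Hamiltonian flow of $\HH$ in $\{\HH=0\}$, and $p=-\nabla\phi$ wherever $\phi$ is differentiable. In particular $|p|\le|U_0|$, and the calibrated curves issued from a compact set form a compact family in $C^1_{\rm loc}$. By \eqref{sub} again, $\int_0^\infty|\nabla V(\gamma)|^2dt<\infty$, so $\gamma$ converges to a point of $\UU$. Finally,
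\begin{equation}\label{zero}
\text{if $\phi(x)=0$, then $\phi$ vanishes along the forward orbit of $x$ under $-U_0$.}
\end{equation}

The next construction is that of \cite[Section~3]{BLM}. It does not require an invariant measure.

\begin{lemma}\label{le.ell}
Near a saddle point $\s$, there is a smooth function $\ell$ such that
\[
U_0\cdot\nabla\ell+\ell|\nabla\ell|^2=0,\qquad\ell(\s)=0,\qquad\nabla\ell(\s)=|\mu|^{1/2}\xi .
\]
The set $\{\ell=0\}$ is the local stable manifold of $\s$ for $-U_0$, and $\s$ is a hyperbolic sink of $-U_0-2\ell\nabla\ell$.
\end{lemma}

\begin{proof}
The point $(\s,0)$ is a hyperbolic zero of the Hamiltonian vector field of $\HH$. The linearized flow preserves $\{p=-|\mu|\xi\xi^Tx\}$ and acts on it by the matrix $-(A+2|\mu|\xi\xi^T)$. This matrix is stable, since it coincides with $-A$ on $\xi^\perp$ and acts by $-|\mu|$ on the quotient. The stable manifold of $(\s,0)$ is Lagrangian and lies in $\{\HH=0\}$. It is therefore locally of the form $\{p=-\nabla\psi\}$, with $\psi(\s)=0$, $\Hess\psi(\s)=|\mu|\xi\xi^T$ and $\HH(x,-\nabla\psi)=0$. It contains the stable hypersurface of $-U_0$, viewed in $\{p=0\}$. So $\psi$ vanishes exactly to second order on this hypersurface, and $\psi=\ell^2/2$ with $\ell$ as stated.
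\end{proof}

The sign of $\xi$, and hence that of $\ell$, is at our disposal. If $B$ is a small closed ball centred at $\s$, the orbits of $-U_0$ issued from $B\cap\{\pm\ell>0\}$ follow the branch contained in $\{\pm\ell>0\}$ for as long as we wish. Moreover,
\begin{equation}\label{high}
V>V(\s)\quad\text{on }\partial B\cap\{\ell=0\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le.smooth}]
\textbf{Step 1.} Let $\s$ be a saddle point whose branch in $\{\ell>0\}$ converges to $\m'$, while the other one converges to another minimum. We claim that
\begin{equation}\label{phiell}
\phi=\tfrac12\min(\ell,0)^2\quad\text{near }\s .
\end{equation}
Clearly $\phi=0$ on $B\cap\{\ell\ge0\}$, and $\phi>0$ on $B\cap\{\ell<0\}$ by \eqref{zero}. Let $x$ be close to $\s$, with $\ell(x)<0$. The orbit of $-U_0-2\ell\nabla\ell$ from $x$ to $\s$ has action $\ell(x)^2/2$, so $\phi(x)\le\ell(x)^2/2$.

Now take a calibrated curve from $x$. If it stays in $B$, or meets $\{\ell=0\}$ before leaving $B$, then \eqref{sub} with $\psi=-\ell^2/2$ gives $\phi(x)\ge\ell(x)^2/2$. Otherwise it leaves $B$ at a point $x_1$ with $\ell(x_1)<0$ and $\phi(x_1)\le\phi(x)$. If this happened for points $x\to\s$, then $x_1$ would approach $\partial B\cap\{\ell=0\}$. By \eqref{VTheta} and \eqref{high} we would get $\phi(x)\ge c$, which is absurd. This proves \eqref{phiell}.

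\textbf{Step 2.} Let $x_0\in\Gamma$. Let $\gamma$ be $\gamma^-_{x_0}$ for $t\le0$, followed by a calibrated curve from $x_0$. The action of $\gamma^-_{x_0}$ is $W(x_0)$, so $\gamma$ is a minimizer, and $W+\phi=\VV(\m,\m')$ along it. Hence $(\gamma,p)$ is the Hamiltonian orbit through $(x_0,\nabla W(x_0))$. The same argument shows that the only calibrated curve from $\gamma(t)$, $t\ge0$, is the continuation of $\gamma$.

The momentum $p$ never vanishes, because $\{p=0\}$ is invariant. Thus $\phi(\gamma(t))\ge\int_t^\infty|p|^2>0$. The limit of $\gamma$ is not $\m'$, near which $\phi=0$, nor $\m$, since $W\geq\eta$ on $\gamma([0,\infty))$. As the pair is unbroken, this limit is a saddle point $\s$ as in Step~1. In particular, $\phi$ is smooth near $\gamma(T)$ for large $T$.

\textbf{Step 3.} For $0\le t\le T$, let $\mathcal L_t$ be the image of the graph of $-\nabla\phi$ near $\gamma(T)$ under the Hamiltonian flow at time $t-T$. Call $t$ \emph{good} if the tangent space of $\mathcal L_t$ at $(\gamma(t),p(t))$ is a graph over the $x$-space. This is an open condition, and $T$ is good.

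Let $t$ be good and let $x$ be close to $\gamma(t)$. By compactness and uniqueness, any calibrated curve from $x$ has initial momentum close to $p(t)$. At time $T-t$ it lies on the graph of $-\nabla\phi$, so it starts on $\mathcal L_t$. Its initial momentum is then a smooth function of $x$. It follows that $\phi$ is smooth near $\gamma(t)$ and that $\mathcal L_t$ is locally the graph of $-\nabla\phi$.

Perturbing $\gamma(t+t')$ by $(1-|t'|)v$ for $|t'|\le1$, we obtain for small $v$
\begin{align*}
W(\gamma(t)+v)&\le W(\gamma(t))+p(t)\cdot v+C|v|^2,\\
\phi(\gamma(t)+v)&\le\phi(\gamma(t))-p(t)\cdot v+C|v|^2 .
\end{align*}
Since $W+\phi$ is minimal on $\gamma$, these inequalities bound $\Hess\phi(\gamma(t))$ on both sides, uniformly over the good $t$. So the set of good $t$ is also closed, and it is all of $[0,T]$. Hence $\phi$ is smooth and positive near $\gamma([0,\infty))$. Near $\s$, $Y_+$ coincides on $\{\ell<0\}$ with the vector field of Lemma~\ref{le.ell}, and the lemma follows.
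\end{proof}

In this situation we extend $\ell$ by $-\sqrt{2\phi}$ to a neighbourhood of $\gamma([0,\infty))$. It still solves the equation of Lemma~\ref{le.ell}, and $F_+=\ell(\Delta\ell-\nu\cdot\nabla\ell)$ is integrable along the orbits of $Y_+$.

\section{Sharp asymptotics of the rates}

Besides the Feynman--Kac formula, we use the following fact \cite[Chapter~3]{FW}. On a bounded time interval, a diffusion with noise $\sqrt{2h}\,dB_t$ stays within a fixed distance of the deterministic orbit, except with probability $O(e^{-c/h})$.

\subsection{Accurate profiles near minima and saddle points}

\begin{proposition}\label{pr.rho}
In a fixed neighbourhood of $\m$,
\[
\frac{\rho_\m}{t_\m}=\frac{\sqrt{\det\Hess W(\m)}}{(2\pi h)^{d/2}}\,\alpha_h\,e^{-W/h}\,(1+O(h^\infty)),
\]
where $\alpha_h\sim\sum_kh^k\alpha_k$ is smooth and $\alpha_0(x)=\exp(-\int_{-\infty}^0F_-(\gamma^-_x(t))dt)$. Away from $\m$, the remainder may be differentiated.
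\end{proposition}

\begin{proof}
Let $G=\Hess W(\m)$. The equation for $W$ gives $2G^2=GA+A^TG$. Hence $Y_-'(\m)=G^{-1}A^TG$ is expanding, and $F_-(\m)=0$. A direct computation gives
\begin{equation}\label{conj}
L^\dagger(\alpha e^{-W/h})=e^{-W/h}\big(Y_-\cdot\nabla\alpha+F_-\alpha-h\Delta\alpha-h\dive(\nu\alpha)\big).
\end{equation}
The function $\alpha_0$ solves the first transport equation. The equation $Y_-\cdot\nabla\alpha+F_-\alpha=f$ has a smooth solution whenever $f(\m)=0$. By induction and Borel summation, we get a function $\tilde\rho$ of the announced form with $L^\dagger\tilde\rho=(E(h)+O(h^\infty))\tilde\rho$, where $E(h)$ is a scalar. Integrating against a cut-off shows that $E(h)=O(h^\infty)$. By Laplace's method, we may normalize $\tilde\rho$ to have mass $1+O(h^\infty)$.

Let $g=\rho_\m/(t_\m\tilde\rho)$ on $\{W\le2\eta_1\}$, with $\eta_1$ small. By Lemma~\ref{le.LD}, $g+|\nabla g|\le e^{o(1)/h}$. By \eqref{qrho} and \eqref{conj},
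\[
\big(-h\Delta+(Y_-+O(h))\cdot\nabla+O(h^\infty)\big)g=O(e^{-c/h}).
\]
Run the associated diffusion from two points $x_1,x_2\in\{W\le\eta_1\}$, with the same Brownian motion, up to time $1/h$. Since $Y_-\cdot\nabla W=|\nabla W|^2$, the operator $-h\Delta+(Y_-+O(h))\cdot\nabla$ maps $e^{W/2h}$ to a function bounded below by $-C$. So both copies stay in $\{W<2\eta_1\}$, except with probability $O(e^{-c/h})$. This set is convex, and the drift is contracting on it for the norm defined by $G$, because $GY_-'(\m)+Y_-'(\m)^TG=2G^2$. The two copies thus end at distance $O(e^{-c/h})$ from each other. As $g\geq0$, the Feynman--Kac formula yields
\[
g(x_1)=g(x_2)(1+O(h^\infty))+O(e^{-c/h}).
\]
Finally, the mass of $\rho_\m$ outside $\{W\le\eta_1\}$ is $O(h^\infty)$. This follows from Lemma~\ref{le.LD} near the other minima, and from $\rho_\m(\Psi)\le C$ elsewhere. Hence $g=1+O(h^\infty)$. Elliptic estimates give the statement about derivatives.
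\end{proof}

Let $\Phi$ be the standard Gaussian distribution function. For any smooth function $l$,
\begin{equation}\label{LPhi}
L\,\Phi(l/\sqrt h)=h^{-1/2}\Phi'(l/\sqrt h)\,\mathcal E(l),\qquad\mathcal E(l)=U_h\cdot\nabla l+l|\nabla l|^2-h\Delta l .
\end{equation}
Let $\ell$ be as in Lemma~\ref{le.ell}, possibly extended as above. We work on the open set of points whose orbit under $-U_0-2\ell\nabla\ell$ stays in the domain of $\ell$ and converges to $\s$. To solve $\mathcal E(\ell_h)=O(h^\infty)$ with $\ell_h\sim\ell+\sum_{k\ge1}h^k\ell_k$, we must solve
\[
(U_0+2\ell\nabla\ell)\cdot\nabla\ell_k+|\nabla\ell|^2\ell_k=f_k ,
\]
where $f_k$ depends on the previous terms and $f_1=\Delta\ell-\nu\cdot\nabla\ell$. The solution is $\ell_k=\int_0^\infty\exp(-\int_0^t|\nabla\ell|^2)f_k\,dt$, computed along the orbit. It is smooth because $\s$ is a sink and $\nabla\ell(\s)\ne0$. Since $\dot\ell=-\ell|\nabla\ell|^2$ along the orbit,
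\begin{equation}\label{ell1}
\ell\,\ell_1=\int_0^\infty\ell\,(\Delta\ell-\nu\cdot\nabla\ell)\,dt .
\end{equation}

\begin{lemma}\label{le.barrier}
Let $B$ be a small closed ball centred at $\s$. Suppose that $0\le v\le1$, that $Lv=0$ in $B$, and that $v$ is exponentially small on each compact subset of $B\cap\{\ell<0\}$. There are $c>0$ and a neighbourhood of $\s$ on which, for every $j\ge1$,
\[
v\le\Phi\big((\ell_h+h^j)/\sqrt h\big)+O(e^{-c/h}).
\]
\end{lemma}

\begin{proof}
We have $\mathcal E(\ell_h+h^j)=h^j|\nabla\ell_h|^2+O(h^\infty)>0$, so the first term on the right is a supersolution by \eqref{LPhi}. By \eqref{high}, there is $\beta>0$ such that $V\ge V(\s)+\beta$ on $\partial B\cap\{|\ell|\le\beta\}$. For $c$ small,
\[
v\le\Phi\big((\ell_h+h^j)/\sqrt h\big)+e^{-c/h}+e^{-\kappa^2(V(\s)+\beta)/h}\,\Psi_{\kappa^2/h}\quad\text{on }\partial B,
\]
as one sees by distinguishing the cases $\ell\le-\beta$, $|\ell|\le\beta$ and $\ell\ge\beta$. By \eqref{Psi} and the maximum principle, the same inequality holds in $B$. The last term is exponentially small where $V\le V(\s)+\beta/2$.
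\end{proof}

\subsection{Proof of Theorem~\ref{th.G} and of Corollary~\ref{co.two}}

\begin{proposition}\label{pr.G}
If $(\m,\m')$ is unbroken, then $r_h(\m,\m')=\mathcal I_h(\m,\m')(1+O(h))$, and
\[
c\le e^{\VV(\m,\m')/h}\,\mathcal I_h(\m,\m')\le Ch^{-(d-1)/2}.
\]
If the pair is non-degenerate, $e^{\VV(\m,\m')/h}r_h(\m,\m')$ has a complete expansion in powers of $h$, with leading term \eqref{zetaG}.
\end{proposition}

\begin{proof}
Let $x_0\in\Gamma$, and let $\gamma$, $\s$ and $\ell$ be as in the proof of Lemma~\ref{le.smooth}. Put $q=q_{\m'}$ and $\tilde q=\Phi(\ell_h/\sqrt h)$. By \eqref{zero} and Lemma~\ref{le.LD}, Lemma~\ref{le.barrier} applies to $q$. It also applies to $1-q=\sum_{\m''\ne\m'}q_{\m''}$, with $-\ell$ in place of $\ell$. As $j$ is arbitrary, we obtain $q=\tilde q\,(1+O(h^\infty))$ in a neighbourhood $B'$ of $\s$, chosen so small that the terms $O(e^{-c/h})$ are negligible compared with $\tilde q$.

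Choose $T$ such that $\gamma(T)$ is in the interior of $B'$. Near $\gamma([0,T])$ we have $\ell<0$, so by \eqref{ell1}
\begin{equation}\label{qtilde}
\tilde q=\sqrt{\frac h{2\pi}}\ \frac{e^{-\phi/h}}{\sqrt{2\phi}}\ \exp\Big(-\int_0^\infty F_+(\gamma^+_x(t))\,dt\Big)\,(1+O(h)),
\end{equation}
where the last factor has a complete expansion. On this set, $g=q/\tilde q$ is at most $e^{o(1)/h}$ by Lemma~\ref{le.LD}. By \eqref{LPhi}, it solves
\[
\big(-h\Delta-(Y_++O(h))\cdot\nabla+O(h^\infty)\big)g=0 .
\]
The associated diffusion, started near $x_0$, follows $\gamma$ and lies in $B'$ at time $T$, except with probability $O(e^{-c/h})$. Hence $g=1+O(h^\infty)$ near $x_0$, and $\nabla g=O(h^\infty)$ by elliptic estimates.

We now apply \eqref{flux} with $\partial\Omega=\Sigma$. By Lemma~\ref{le.LD}, the contribution of $\Sigma\setminus\Sigma'$ is $O(e^{-(\VV(\m,\m')+c)/h})$. On $\Sigma'$, the integrand is
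\[
\rho q\,\big(\nabla W-\nabla\phi-U_0+O(h)\big)\cdot n=\rho q\,\big(-\partial_n\phi+O(h)\big),
\]
because $(\nabla W-U_0)\cdot\nabla W=0$. On $\Gamma$ we have $\nabla(W+\phi)=0$, so $-\partial_n\phi=|\nabla W|>0$. Proposition~\ref{pr.rho} and \eqref{qtilde} now give the integral \eqref{Ih}, with an amplitude that has a complete expansion. The phase $W+\phi$ is at least $\VV(\m,\m')$, and at most $\VV(\m,\m')+C|x-x_0|^2$. This gives the bounds on $\mathcal I_h$, and shows that $\Sigma\setminus\Sigma'$ is negligible. The last assertion is Laplace's method.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.G}]
By Lemma~\ref{le.LD}, the non-minimal forests contribute $O(e^{-(\WW_k+c)/h})$ to $Z_k[r_h]$, and the same holds for $Z_k[r]$. The minimal ones are made of relevant pairs and contribute at least $ce^{-\WW_k/h}$. The theorem then follows from Propositions~\ref{pr.red} and~\ref{pr.G} and from Lemma~\ref{le.roots}.
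\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.two}]
The third critical point is a separating saddle point, and its branches converge to $\m$ and $\m'$. So both pairs are unbroken, and Propositions~\ref{pr.red} and~\ref{pr.G} give $\lambda_1=e_1$.

Let $u_0=P(1-N)^{-1}1$. Then $0\le u_0\le C\Psi$ and $Lu_0=1-t_\m\chi_\m-t_{\m'}\chi_{\m'}$. By \eqref{qrho}, the function $u=u_0+q_\m/r_h(\m,\m')$ satisfies $Lu=1$ outside the support of $\chi_{\m'}$. We apply Dynkin's formula, which is legitimate because $Le^{2V}\ge ce^{2V}$ outside a compact set. It gives $\E_x\tau'=u(x)-\E_xu(X_{\tau'})$. By Lemma~\ref{le.LD} and \eqref{zero}, $q_\m$ is exponentially small near $\m'$, and $1-q_\m$ is exponentially small on compact subsets of the basin of $\m$. As $\Psi\le e^{C/\sqrt h}$ on compact sets,
\[
\E_x\tau'=r_h(\m,\m')^{-1}(1+O(e^{-c/h})).
\]
Proposition~\ref{pr.G} concludes. Under \eqref{T}, the branches of the two flows give $\VV(\m,\m')=\Theta(\m,\m')-V(\m)$, and non-degeneracy is proved in Step~5 below.
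\end{proof}

\subsection{Proof of Theorem~\ref{th.T}}

Under \eqref{T}, we have $\HH(x,\nabla V)=0$. So $\VV(x,y)\ge\Theta(x,y)-V(x)$, and $W=V-V(\m)$ near $\m$. The drift of $\hat X$ also satisfies Assumption~\ref{A}, and reversing time in the action gives
\begin{equation}\label{rev}
\hat\VV(y,x)=\VV(x,y)+V(x)-V(y).
\end{equation}
Expanding $b\cdot\nabla V=0$ at a critical point shows that $A=(I+J)H$ with $J$ antisymmetric. In particular $F=0$ on $\UU$. The matrix $\hat A=(I-J)H$ is similar to $A^T$, so $\hat\mu=\mu$. At a saddle point, as observed in \cite[Section~3]{LM},
\begin{equation}\label{xi}
(I-J)\xi=\mu H^{-1}\xi,\qquad\xi\cdot H^{-1}\xi=1/\mu<0 .
\end{equation}
Hence $H$ is positive definite on $\xi^\perp$, and $H+|\mu|\xi\xi^T$ is non-negative with kernel $\R H^{-1}\xi$. The same holds for $\hat\xi$.

\smallskip
\textbf{Step 1: the density.} Define $g=g_\m$ by
\[
\rho_\m/t_\m=(2\pi h)^{-d/2}D_\m\,g\,e^{-(V-V(\m))/h}.
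\]
The computation \eqref{conj}, with $V$ in place of $W$, shows that $(\hat L+F-h\dive\nu)g=0$ in $\mathcal O$. By Proposition~\ref{pr.rho}, $g=1+o(1)$ on the sphere $\partial B(\m,h^{1/3})$. By Lemma~\ref{le.LD}, $g$ is exponentially small on the other small spheres, and $g\le e^{o(1)/h}$ on $\{V=\Lambda\}$.

Let $\hat\vartheta$ be given by Lemma~\ref{le.theta} for $\hat L$. For each fixed $k>0$ and small $h$, we have $\hat Le^{k\hat\vartheta}\ge\frac{ck}2(\sqrt h+\dist(x,\UU))e^{k\hat\vartheta}$ in $\mathcal O$. As $\hat\vartheta$ is bounded,
\begin{equation}\label{FK}
\sup_{x\in\mathcal O}\E_x\exp\Big(k\int_0^{\hat\tau}\big(\sqrt h+\dist(\hat X_t,\UU)\big)dt\Big)\le C_k\quad\text{for every }k>0 .
\end{equation}
Since $|F|\le C\dist(\cdot,\UU)$ on $\mathcal O$, the weights $e^{\pm\int F}$ have bounded moments of all orders. The term $h\dive\nu$ changes them by $O(\sqrt h)$. With \eqref{climb}, the Feynman--Kac formula gives
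\begin{equation}\label{gFK}
g(x)=\E_x\Big[e^{-\int_0^{\hat\tau}F(\hat X_t)dt};\ |\hat X_{\hat\tau}-\m|=h^{1/3}\Big]+o(1),
\end{equation}
uniformly on $\mathcal O\cap\{V\le\Lambda-1\}$. In the same way, $q_{\m'}(x)=\PP_x(|X_\tau-\m'|=h^{1/3})+o(1)$, and likewise for $\hat q_\m$. Thus
\begin{equation}\label{values}
a_h(\m,\s)=2g(\s)+o(1),\qquad p_h(\s,\m')=2q_{\m'}(\s)+o(1).
\end{equation}
By the Cauchy--Schwarz inequality, used in both directions,
\begin{equation}\label{CS}
c\,\hat q_\m^{\,2}-o(1)\le g\le C\hat q_\m^{\,1/2}+o(1)
\end{equation}
on the same set. In particular $g$ is bounded there.

\smallskip
\textbf{Step 2: blow-up at a saddle point.} Let $\s$ separate two components $E$ and $E'$ of $\{V<V(\s)\}$. Let $\ee$ be the unit eigenvector of $H$ with eigenvalue $-\lambda<0$ which points towards $E'$. Orient $\xi$ and $\hat\xi$ so that $\xi\cdot\ee>0$ and $\hat\xi\cdot\ee>0$. The points near $\s$ with $\ell<0$ flow into $E$. So, by \eqref{VTheta}, \eqref{zero} and Lemma~\ref{le.LD}, Lemma~\ref{le.barrier} applies to $\sum_{\m''\notin E}q_{\m''}$. Exchanging $E$ and $E'$, and then $L$ and $\hat L$, we find that the sums of $q_{\m''}(\s)$ over $E$ and over $E'$ both tend to $\frac12$, and that the same holds for $\hat q_{\m''}(\s)$. By \eqref{values} and \eqref{CS},
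\begin{equation}\label{lower}
\sum_{\m'\in E'}p_h(\s,\m')\to1,\qquad p_h(\s,\m')\to0\ \text{ if }\m'\notin E\cup E',\qquad\sum_{\m\in E}a_h(\m,\s)\ge c .
\end{equation}

Now let $\m\in E$ and $\m'\notin E$, and write $q=q_{\m'}$. Along subsequences, $q(\s+\sqrt hy)$ converges in $C^2_{\rm loc}$ to a bounded solution $v$ of $(-\Delta+Ay\cdot\nabla)v=0$. Such a function is invariant under the Ornstein--Uhlenbeck semigroup, hence Lipschitz. It therefore satisfies $|v(y)-v(y')|\le C|e^{-tA}(y-y')|$ for all $t\geq0$, so it is constant along $\xi^\perp$. Solving the remaining ordinary differential equation, we see that $v$ is an affine function of
\[
q_0(y)=\Phi(|\mu|^{1/2}\xi\cdot y).
\]
By Lemma~\ref{le.barrier}, $0\le v\le q_0$, so $v=2v(0)q_0$. The same argument applies to $g$, by \eqref{CS} and because $F(\s)=0$. With $g_0(y)=\Phi(-|\mu|^{1/2}\hat\xi\cdot y)$, we conclude that
\begin{equation}\label{blow}
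q(\s+\sqrt hy)=p_h(\s,\m')\,q_0(y)+o(1),\qquad g(\s+\sqrt hy)=a_h(\m,\s)\,g_0(y)+o(1)
\end{equation}
in $C^1_{\rm loc}$.

\smallskip
\textbf{Step 3: the flux.} Let $\sigma=\Theta(\m,\m')$ and let $E$ be the component of $\{V<\sigma\}$ containing $\m$. The closures of $E$ and of $\{V\le\sigma\}\setminus\bar E$ meet only on $\jj(E)$. So we can choose $\Omega\supset E$ as in Lemma~\ref{le.flux}, such that $V>\sigma$ on $\partial\Omega\setminus\jj(E)$ and such that $\Omega$ coincides with $\{\ee\cdot(x-\s)<0\}$ near each $\s\in\jj(E)$. By Lemma~\ref{le.LD}, only small fixed neighbourhoods of these points contribute to \eqref{flux}. There the vector field equals
\[
(2\pi h)^{-d/2}D_\m\,e^{-(V-V(\m))/h}\big(hg\nabla q-hq\nabla g-gq\,(b+h\nu)\big).
\]
In the variable $y$, the functions $g$ and $q$ are bounded, and their gradients are $O(1+|y|)$ by elliptic estimates. Also $V-\sigma\ge ch|y|^2$ on $\partial\Omega$ near $\s$. By \eqref{blow} and dominated convergence, the contribution of $\s$ is
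\[
(2\pi)^{-d/2}D_\m\,e^{-(\sigma-V(\m))/h}\Big(a_h(\m,\s)\,p_h(\s,\m')\int_{\ee^\perp}j(g_0,q_0)\cdot\ee\,dy'+o(1)\Big),
\]
where $j(g,q)=e^{-y\cdot Hy/2}(g\nabla q-q\nabla g-gq\,JHy)$.

The field $j(1-g_0,q_0)$ is divergence free, and it is bounded by
\[
C(1+|y|)\exp\Big(-\tfrac12\big(y\cdot Hy+|\mu|\min(\xi\cdot y,0)^2+|\mu|\min(\hat\xi\cdot y,0)^2\big)\Big).
\]
This decays like a Gaussian in $\{\ee\cdot y\le0\}$. Indeed, if $y\ne0$ lies in this half-space and $y\cdot Hy\le0$, then $\xi\cdot y<0$ and $\hat\xi\cdot y<0$, and we recall that $H+|\mu|\xi\xi^T\ge0$. The flux of this field through $\ee^\perp$ therefore vanishes, and we may replace $g_0$ by $1$. Since $J\ee\in\ee^\perp$, an integration by parts gives
\[
\int_{\ee^\perp}j(1,q_0)\cdot\ee\,dy'=\sqrt{\frac{|\mu|}{2\pi}}\ \ee\cdot(I-J)\xi\int_{\ee^\perp}e^{-y\cdot(H+|\mu|\xi\xi^T)y/2}\,dy'.
\]
By \eqref{xi}, $\ee\cdot(I-J)\xi=|\mu|(\xi\cdot\ee)/\lambda$, and the determinant of $H+|\mu|\xi\xi^T$ restricted to $\ee^\perp$ is $D_\s^2|\mu|(\xi\cdot\ee)^2/\lambda^2$. The right-hand side thus equals $(2\pi)^{d/2-1}|\mu|/D_\s$. We have proved
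\begin{equation}\label{rT}
r_h(\m,\m')=\big(\zeta_h(\m,\m')+o(1)\big)\,e^{-(\Theta(\m,\m')-V(\m))/h}.
\end{equation}
Items i) and ii) follow from \eqref{rT}, Proposition~\ref{pr.red} and Lemmata~\ref{le.roots} and~\ref{le.forest}.

\smallskip
\textbf{Step 4: the limits in iii).} If the branches of $\s$ converge to minima, then $q_{\m'}(\s)\to0$ for every other minimum $\m'$, by \eqref{zero} and Lemma~\ref{le.LD}. With \eqref{lower}, this gives the limit of $p_h$.

Consider next the flow of $-\nabla V+b$. By Proposition~\ref{pr.rho} and the Feynman--Kac formula on bounded time intervals, $g_\m$ converges locally uniformly on the basin of $\m$ to $\exp(-\int_0^\infty F\,dt)$, computed along this flow. It converges to $0$ on the basins of the other minima. Now apply the Feynman--Kac formula in $B(\s,\beta)$, starting from $\s$. By \cite{Ki}, the exit point concentrates at the two points where the branches cross the sphere. By Step~2, each of them has limiting probability $\frac12$. Since $\hat\vartheta$ is uniformly Lipschitz, Dynkin's formula shows that the integral of $\sqrt h+|\hat X_t-\s|$ up to the exit time has expectation $O(\beta)$. With \eqref{FK}, the weight therefore tends to $1$ in $L^1$ as $\beta\to0$, uniformly in small $h$. Letting $h\to0$ and then $\beta\to0$ gives the limit of $a_h$.

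\smallskip
\textbf{Step 5: the relevant pairs in iii).} Let $S_1\le\dots\le S_{n_0-1}$ be the finite values $S(\m)$. Since $\VV(\m,\m')\ge\Theta(\m,\m')-V(\m)$, Lemma~\ref{le.forest} gives $\WW_k\ge S_1+\dots+S_k$. The same lemma and Lemma~\ref{le.LD} give the opposite inequality. So every relevant pair satisfies $\VV(\m,\m')=\Theta(\m,\m')-V(\m)$.

Consider a pair with this property, and let $\uu$ be as in Definition~\ref{def.unbroken}. Almost optimal paths through $\uu$ cross the hypersurface $\partial\Omega$ of Step~3. Since $\VV(\m,x)\ge V(x)-V(\m)$, the crossing points accumulate at some $\s\in\jj(E)$, with $\VV(\s,\m')=0$. By \eqref{rev}, either
\[
\VV(\s,\uu)=\VV(\uu,\m')=0\qquad\text{or}\qquad\hat\VV(\s,\uu)=\hat\VV(\uu,\m)=0,
\]
according to the order in which $\s$ and $\uu$ are visited. Paths of small action from $\s$ follow a branch and are then trapped near its limit, which is a minimum. As $\uu\notin\{\m,\m'\}$, it follows in both cases that $\uu=\s$. One branch of $\s$ ends at $\m'$, and the other one lies in another component of $\{V<V(\s)\}$. So the pair is unbroken.

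An optimal curve $\gamma$ starts on the graph of $\nabla V$. This graph and that of $-\nabla\phi$ are invariant under the Hamiltonian flow. Hence the dimension of the kernel of $\Hess(V+\phi)(\gamma(t))$ does not depend on $t\ge0$, and this kernel contains $\dot\gamma(t)$. By \eqref{phiell}, the Hessian tends to $H+|\mu|\xi\xi^T$, which has rank $d-1$. The kernel is therefore $\R\dot\gamma(t)$. It is transverse to $\Sigma$ at $t=0$, so the pair is non-degenerate.\qed

\subsection{Proof of Theorem~\ref{th.osc}}

Write $x=(x_1,z)$ with $z=z_1+iz_2\in\C$, and let
\[
V=f(x_1)+\tfrac12\big(g_1(x_1)z_1^2+g_2(x_1)z_2^2\big)+k(z)+\text{const}.
\]
We choose the smooth functions $f$, $g_j$ and $k$ as follows.
\begin{itemize}
\item[--] $f$ is a Morse function equal to $x_1^2$ for large $|x_1|$, with minima at $\pm1$, a maximum at $0$, and no other critical point.
\item[--] $g_1\le g_2$ are non-decreasing, $g_j=-1$ for $x_1\le-\frac34$, and $g_j=j$ for $x_1\ge-\frac14$.
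\item[--] $k=0$ for $|z|\le1$, $k=|z|^2$ for large $|z|$, $z\cdot\nabla k\ge0$, and $k-\frac12|z|^2$ is a Morse function with a single local minimum $z_*$. A small perturbation of a radial function with one circle of minima will do.
\end{itemize}
Then $\partial_1V>0$ for $-1<x_1<0$, and $V$ is a Morse function with exactly two local minima, $\m=(-1,z_*)$ and $\underline\m=(1,0)$. We take $f(1)$ so low that $V(\underline\m)<V(\m)$. Then (Gen) holds and $\jj(\m)=\{\s\}$, with $\s=0$. One branch of $\s$ runs along the axis $\{z=0\}$ to the point $(-1,0)$, which has index~$2$.

For small $\omega,\varepsilon>0$, put
\[
b=\big(\omega\chi_0+\varepsilon\chi_1\cos(2\arg z)\big)\,(0,iz).
\]
Here $\chi_0,\chi_1\ge0$ are smooth functions of $(x_1,|z|)$ with compact support in $\{x_1<-\frac34,\ |z|<1\}$, where $V$ is rotation invariant. We require $\chi_0=1$ on $\{|x_1+1|\le\frac18,\ |z|\le\frac34\}$. The function $\chi_1$ is supported in the part of this set where $|z|>\frac12$, and does not vanish identically on $\{x_1=-1\}$. Then Assumption~\ref{A} and \eqref{T} hold, and $F=2\varepsilon\chi_1\sin(2\arg z)$. By \eqref{EK}, it suffices to compute $a_h(\m,\s)$.

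Start $\hat X$ at $\s$. While $|x_1|\le\frac14$ and $|z|\le1$, the coordinates $x_1$ and $z$ are independent and $z$ is an Ornstein--Uhlenbeck process. The coordinate $x_1$ leaves $[-\frac14,\frac14]$ after a time of order $\log\frac1h$, to the left with limiting probability $\frac12$. An exit to the right contributes $o(1)$ to $a_h$. After an exit to the left, $z/\sqrt h$ is asymptotically a centred Gaussian vector with covariance $\operatorname{diag}(1,\frac12)$.

The process then follows the axis during a fixed time, until $x_1$ is close to $-1+\frac1{16}$. On this time interval, $z/\sqrt h$ converges in law to the solution of the linearized equation
\[
dZ=\big(-\operatorname{diag}(g_1,g_2)+i\omega\chi_0\big)Z\,dt+\sqrt2\,dB_t .
\]
From then on, and until $|z|=\frac12$, we have exactly $dz=(1+i\omega)z\,dt+\sqrt{2h}\,dB_t$, while $x_1$ tends to $-1$, except on an event of vanishing probability. Thus $z_t=\sqrt h\,e^{(1+i\omega)t}\mathsf N_t$, where $\mathsf N_t$ converges in law, as $t\to\infty$ and $h\to0$, to a centred non-degenerate Gaussian vector $\mathsf N$. The law of $\mathsf N$ depends continuously on $\omega$ and not on $\varepsilon$. The process therefore reaches $\{|z|=\frac12\}$ near $x_1=-1$, at an angle distributed as
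\[
\arg\mathsf N-\omega\log(2|\mathsf N|)-\tfrac\omega2\log h+o(1).
\]

From the angle $\theta$, it crosses the support of $F$ along the deterministic orbit, and collects the weight
\[
w(\theta)=1-2\varepsilon\int_0^\infty\chi_1(-1,e^t/2)\sin(2\theta+2\omega t)\,dt+O(\varepsilon^2).
\]
The function $w$ is smooth and positive. Next, $V$ drops below its minimum on the support of $F$. By \eqref{climb}, the process then ends near $\m$ without returning to this support, with probability tending to $1$. The weights are uniformly integrable by \eqref{FK}, so
\[
a_h(\m,\s)=\mathsf a(-\tfrac\omega2\log h)+o(1),\qquad\mathsf a(\theta)=\E\,w\big(\theta+\arg\mathsf N-\omega\log(2|\mathsf N|)\big).
\]
The second Fourier coefficient of $\mathsf a$ is that of $w$, multiplied by $\E\big[e^{2i\arg\mathsf N}(2|\mathsf N|)^{-2i\omega}\big]$. The first factor is non-zero for small $\omega$ and $\varepsilon$. For the second one, let $\omega=0$. The two components of $Z$ are then independent, and their variances solve $\dot v_j=2-2g_jv_j$. As $g_1\le g_2$ and $v_1>v_2$ initially, the components of $\mathsf N$ are independent and the first has the larger variance. Hence
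\[
\E\,e^{2i\arg\mathsf N}=\E\big[(\mathsf N_1^2-\mathsf N_2^2)/|\mathsf N|^2\big]>0 .
\]
By continuity, the second factor is non-zero for small $\omega>0$. So $\mathsf a$ is not constant.\qed

\appendix
\section{Some results on forests and polynomials}

We use the following form of the matrix-forest theorem \cite{Ch}. A matrix indexed by $\UU^{(0)}$, with off-diagonal entries $-k(\m,\m')$ and row sums $s(\m)$, has determinant
\begin{equation}\label{mft}
\sum_{\text{forests }\mathfrak f}\ \prod_{(\m,\m')\in\mathfrak f}k(\m,\m')\prod_{\m\text{ root of }\mathfrak f}s(\m).
\end{equation}
Below, $a\asymp a'$ means $ca'\le a\le Ca'$.

\begin{lemma}\label{le.roots}
Consider polynomials $\sum_{k=0}^ne_k(-\lambda)^{n-k}$ with $e_0=1$ and $e_k>0$, depending on $h$.

{\rm i)} If each $e_k$ is multiplied by $1+o(1)$, then each root is multiplied by $1+o(1)$, for a suitable pairing of the roots.

{\rm ii)} If $e_k\asymp e^{-(S_1+\dots+S_k)/h}$ with $S_1\le\dots\le S_n$, the roots can be numbered so that $|\lambda_k|\asymp e^{-S_k/h}$. If $S_k$ differs from the other $S_j$, then $\lambda_k$ is real and simple, and $\lambda_k=(e_k/e_{k-1})(1+O(e^{-c/h}))$.
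\end{lemma}

\begin{proof}
Item i) is Ostrowski's theorem on the relative continuity of roots \cite[Appendix~B]{Os}: a small relative change $\varepsilon$ of the coefficients changes the roots by a relative amount at most $C_n\varepsilon^{1/n}$.

For ii), suppose that $S_j=S$ exactly for $i<j\le i'$, and put $\lambda=e^{-S/h}z$. Up to a constant factor and an exponentially small error, the polynomial becomes $\sum_{k=i}^{i'}\beta_k(-z)^{n-k}$, with $\beta_k\asymp1$. By Rouch\'e's theorem, it has $i'-i$ roots in a fixed annulus $c\le|z|\le C$. As $S$ varies, this accounts for all the roots. If $i'=i+1$, the root is simple, hence real, and exponentially close to $\beta_{i'}/\beta_i$.
\end{proof}

\begin{lemma}\label{le.forest}
Assume \eqref{T}, and let $S_1\le\dots\le S_{n_0-1}$ be the finite values $S(\m)$. The minimum of the cost $\sum_{\mathfrak f}(\Theta(\m,\m')-V(\m))$ over the forests with $k$ edges is $S_1+\dots+S_k$. For any non-negative rates $r$ of the form \eqref{rT},
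\[
Z_k[r]=(\beta_k(h)+o(1))\,e^{-(S_1+\dots+S_k)/h},
\]
where $\beta_k(h)\asymp1$ depends only on $\zeta_h$. Under {\rm(Gen)}, $Z_k[r]$ is equivalent to the $k$-th elementary symmetric function of the leading terms in \eqref{EK}, and their prefactors are $\asymp1$.
\end{lemma}

\begin{proof}
Call \emph{cell of level $t$} a component of $\{V\le t\}$. An edge $(\m,\m')$ leaves a cell of level $t$ exactly when $V(\m)\le t<\Theta(\m,\m')$. At least one edge of a forest leaves each cell without a root. So the cost of a forest with set of roots $\RR$ is at least
\[
c(\RR)=\int_\R\#\{\text{cells of level $t$ disjoint from }\RR\}\,dt .
\]
Equality holds if and only if exactly one edge leaves each cell without a root, and none leaves the other cells. We then call the forest \emph{tight}.

\textbf{Step 1.} Every non-empty $\RR$ is the set of roots of a tight forest whose edges all satisfy $\zeta_h\ge c$. We prove this inside each cell, by induction on the number of minima it contains. Let $\sigma$ be the largest value of $\Theta$ between these minima. The components $E_i$ of $\{V<\sigma\}$ in the cell form a connected graph, whose edges are the separating saddle points of height $\sigma$. Choose a spanning forest of this graph whose roots are the $E_i$ that meet $\RR$. For each other $E_i$, \eqref{lower} provides $\m_i\in E_i$ and a minimum $\m_i'$ in the next component such that $\zeta_h(\m_i,\m_i')\ge c$. We add these edges, and apply the induction hypothesis in each $E_i$, with roots $\RR\cap E_i$ or $\{\m_i\}$.

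\textbf{Step 2.} Call \emph{leader} of a cell its first minimum. Thus $\m$ leads a cell of level $t$ if and only if $V(\m)\le t<\bsigma(\m)$, and the other minima of this cell have a strictly smaller value of $S$. Call $\RR$ \emph{saturated} if it contains the leader of each cell it meets. In that case $c(\RR)=\sum_{\m\notin\RR}S(\m)$. Any set of $n_0-k$ minima with the largest values of $S$ is saturated.

If $\RR$ is not saturated, take the lowest level $t$ at which some cell contains a root $\m_1$ and has a leader $\m\notin\RR$. Replace $\m_1$ by $\m$. Nothing changes above the level $t$. Below it, we gain $t-V(\m)$ and lose at most $t-V(\m_1)$. So $c(\RR)$ does not increase, and it strictly decreases under (Gen). After finitely many such steps, $\RR$ is saturated. This proves the formula for the minimum. With Step~1 and the boundedness of $\zeta_h$, it also proves the formula for $Z_k[r]$, where $\beta_k(h)$ is the sum of $\prod\zeta_h$ over the forests of minimal cost.

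\textbf{Step 3.} Assume (Gen). The forests of minimal cost are the tight ones whose roots are $n_0-k$ minima with the largest values of $S$. Fix such a set $\RR$. The other minima are partitioned by the maximal sets among the $E(\m)$, $\m\notin\RR$, and these sets contain no root.

On each maximal $E(\m)$, a tight forest consists of a tight tree with an arbitrary root $\m_1$, together with one edge $(\m_1,\m')$ such that $\Theta(\m_1,\m')=\bsigma(\m)$. By (Gen), all the points of $\jj(\m)$ lead to the same component $\hat E$ of $\{V<\bsigma(\m)\}$. This component contains the leader of the cell of level $\bsigma(\m)$, which is a root. By \eqref{lower}, the edges with $\m'\notin\hat E$ contribute $o(1)$. The edges with $\m'\in\hat E$ can be chosen independently for the different maximal sets, since the levels decrease along them and no cycle can form. So the tight forests with roots $\RR$ have total weight $\prod\mathcal Z(\m)+o(1)$, the product running over the maximal sets, where
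\[
\mathcal Z(\m)=\sum_{\m_1\in E(\m)}T_h(\m,\m_1)\sum_{\s\in\jj(\m)}\frac{D_{\m_1}|\mu(\s)|}{2\pi D_\s}\,a_h(\m_1,\s).
\]
The same argument inside $E(\m)$ shows that $T_h(\m,\m)$ equals, up to $o(1)$, the product of the $\mathcal Z(\m'')$ over the maximal sets $E(\m'')\subsetneq E(\m)$. All these quantities are $\asymp1$, by Step~1 and \eqref{lower}. By induction, the total weight is
\[
\prod_{\m\notin\RR}\frac{\mathcal Z(\m)}{T_h(\m,\m)}+o(1),
\]
and $\mathcal Z(\m)/T_h(\m,\m)$ is the prefactor in \eqref{EK}. Summing over $\RR$ completes the proof.
\end{proof}

Let us finally check the Gibbsian case. If $F=0$, then $\sum_{\m\in E}a_h(\m,\s)\to1$ whenever $\s\in\jj(E)$. Consider $D_{\m_1}$ times the weight of the tight trees of a cell with root $\m_1$. By the induction of Step~1, this is, up to $o(1)$, the product of the corresponding quantities for the $E_i$ and of the sum of $\prod|\mu(\s)|/(2\pi D_\s)$ over the spanning trees of the graph of the $E_i$. It therefore does not depend on $\m_1$, up to $o(1)$. Hence $C_h(\m,\s)\to1$.

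\end{document}
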